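\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{example}[definition]{Example}
\newcommand{\fA}{{\mathfrak A}}
\newcommand{\fB}{{\mathfrak B}}
\newcommand{\fC}{{\mathfrak C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\id}{{\rm id}}
\newcommand{\Tr}{{\rm Tr}}

\begin{document}

\title{Subfactors generated by $C^*$-finitely correlated states
and the spurious topological entanglement entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the two legs of a pure $C^*$-finitely correlated state on a
spin ladder generate a subfactor of finite index, and that the spurious
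topological entanglement entropy of the state is the logarithm of this
index. The same holds for every translation-invariant pure state with an
area law. The values below $\log 4$ are exactly the numbers
$\log(4\cos^2(\pi/m))$, and all irreducible hyperfinite subfactors of
finite depth occur. We also prove that the spurious term vanishes for
generic $C^*$-finitely correlated states and for generic three-layer
circuits applied to string-net states.
\end{abstract}

\section{Introduction}

The theory of $C^*$-finitely correlated states is due to Fannes,
Nachtergaele and Werner \cite{FNW1,FNW2}. Ohno \cite{Oh} determined which
of these states generate factors, examined the types, and obtained
subfactors from gauge groups. By the Stinespring theorem, a
$C^*$-finitely correlated state is the restriction to one leg of a purely
generated state on a ladder. When the state of the ladder is pure, its
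legs generate two commuting factors, and one can ask how far they are from
being commutants of each other.

Such ladders also appear in the study of topological order. Kitaev and
Preskill \cite{KP} and Levin and Wen \cite{LW} proposed to read the total
quantum dimension ${\mathcal D}$ of a two-dimensional phase from the
entropies of a ground state. In the form of \cite{LW}, a conditional mutual
information on a large annulus should equal $2\log{\mathcal D}$. An example
of Bravyi, analysed by Zou and Haah \cite{ZH}, shows that a circuit of
finite depth can increase this number; see also \cite{WDC}. The excess is
called the spurious topological entanglement entropy. It comes from a
ladder running along the boundary of the region, with one leg on each side,
and for the ladder it is measured by the limit of
\[
\delta_n=I\big(\,(-\infty,0]:[n+1,\infty)\ \big|\
\mbox{first leg of }[1,n]\,\big).
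\]

In \cite{ZH}, the excess was related to symmetry-protected order and studied
through R\'enyi entropies. Kato and Brand\~ao \cite{KB} showed that
symmetry-protected order is its only source for stabilizer states, and gave
a candidate for an example of another kind. Chen, Kato and Brand\~ao
\cite{CKB} proved exponential decay of $\delta_n$ for some classes of
generating maps, such as those with a forgetful component. Kim, Levin, Lin,
Ranard and Shi \cite{KLLRS} proved that the excess in two dimensions is
never negative. It is commonly expected that a nonzero excess needs fine
tuning. As far as we know, this has not been proved for the von Neumann
entropy, and no restriction on the possible values was known beyond special
classes of states. Here we treat both questions.

In section 2, we show that the legs of a half-ladder give an irreducible
subfactor of finite index $J$. This holds for every translation-invariant
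pure state with an area law, and so for unique gapped ground states as well
as for pure $C^*$-finitely correlated states. In section 3, we prove the
formula
\[
\lim_{n\to\infty}\delta_n=\log J .
\]
By Jones' theorem \cite{Jo}, the spurious term is therefore quantized. In
particular, it vanishes as soon as $\delta_n<\log2$ for a single $n$. In
section 4, we obtain every irreducible hyperfinite subfactor of finite
depth from a $C^*$-finitely correlated state, so that all the values of
Jones' discrete series occur.

In section 5, we show that, for all dimensions of the legs and of the bond,
$\delta_n=O((\log n)^2/n)$ outside a proper algebraic set of generating
maps. We also give a counterexample to the data processing conjecture of
\cite{CKB}. Whether the generic decay is exponential remains open. In
section 6, we turn to the plane. Every periodic circuit of finite depth can
be regrouped into three layers, and we prove that for generic three-layer
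circuits applied to a string-net state, the Levin--Wen formula gives the
correct value $2\log{\mathcal D}$ in the limit.

Relations between the index and topological entanglement entropy were
studied for cones in the plane in \cite{FNO}. Liu and van Luijk \cite{LvL}
recently characterized Haag duality, which is the case $J=1$, in entropic
terms. Lemma \ref{logindex} below is a case of the entropic certainty
relation \cite{Xu,MP}, and the idea of section 5 has a classical
counterpart in van Handel's theorem that observable filters are stable
\cite{vH}.

\section{Subfactors generated by pure states on a ladder}

Let $d,k\ge2$, $\fA=\bigotimes_\ZZ M_d$ and $\fB=\bigotimes_\ZZ M_k$. We
call $\fA\otimes\fB$ the ladder and $\fA$, $\fB$ its legs. The subalgebras
localized in $\Lambda\subset\ZZ$ are written $\fA_\Lambda$, $\fB_\Lambda$,
and $\gamma$ is the right shift. The von Neumann entropy $S$ is taken with
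natural logarithms.

\begin{definition}{\rm
A translation-invariant pure state $\psi$ on $\fA\otimes\fB$ has an
{\it area law} if the entropies of its restrictions to
$\fA_{[1,n]}\otimes\fB_{[1,n]}$ are bounded in $n$.}
\end{definition}

The unique gapped ground state of a translation-invariant interaction of
finite range has an area law (\cite{Ha,Ma}). By \cite{Ma}, an area law
implies the split property. That is, the GNS space of $\psi$ is
$\cH_-\otimes\cH_+$, where the halves $(-\infty,0]$ and $[1,\infty)$ of the
ladder act irreducibly on $\cH_-$ and $\cH_+$. We denote the GNS vector by
$\xi$ and its reduced density operator on $\cH_+$ by $\rho$, and we keep the
letter $\psi$ for the vector state of $\xi$. The shift extends to a normal
endomorphism $\gamma$ of $B(\cH_+)$ preserving $\psi$. We have
\[
\cH_+=(\CC^d\otimes\CC^k)^{\otimes n}\otimes\cH_{>n},\qquad
\gamma^n(B(\cH_+))=1\otimes B(\cH_{>n}).
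\]
For $x\in B(\cH_+)$, any weak limit point of $\gamma^n(x)$ commutes with the
local operators and hence is a scalar. Therefore
\begin{equation}\label{mixing}
\gamma^n(x)\to\psi(x)1\qquad\sigma\mbox{-weakly}.
\end{equation}

The $C^*$-finitely correlated states enter as follows. For an isometry
$V:\CC^D\to\CC^d\otimes\CC^k\otimes\CC^D$, we put
\[
E(A\otimes C)=V^*(A\otimes1\otimes C)V\quad(A\in M_d,\ C\in M_D),
\qquad E_1=E(1\otimes\,\cdot\,).
\]

\begin{definition}{\rm
The isometry $V$ is {\it primitive} if $E_1$ has a faithful invariant state
$\rho$ and the scalars are its only eigenvectors with an eigenvalue of
modulus one.}
\end{definition}

For primitive $V$, the triplet $(M_D,V^*\cdot V,\rho)$ generates a pure
$C^*$-finitely correlated state $\psi$ on the ladder, whose local entropies
are at most $2\log D$, and $E_1^n\to\rho(\cdot)1$ (\cite{FNW1,FNW2}). The
restriction of $\psi$ to $\fA$ is the state generated by $(M_D,E,\rho)$.

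In this case $\cH_+$ has an explicit form. Consider the inductive limit of
\begin{equation}\label{levels}
(\CC^d\otimes\CC^k)^{\otimes n}\otimes\CC^D,\qquad n\ge0,
\end{equation}
under the isometries $1\otimes V$. The right half-ladder acts on it, and the
density matrix $\rho$ on the level $n=0$ represents $\psi$. An operator in
the commutant compresses on level $n$ to $1\otimes x_n$, where $(x_n)$ is
bounded and $x_n=E_1(x_{n+1})$. This forces all $x_n$ to be the same scalar.
So the representation is irreducible, the inductive limit is $\cH_+$, and
the two meanings of $\rho$ agree.

Let $\psi$ again be any state with an area law. On $\cH_+$ we define
\[
M=(\fA_{[1,\infty)})'',\qquad N=(\fB_{[1,\infty)})'' .
\]
These algebras commute and generate $B(\cH_+)$. Hence they are factors, and
the inclusion $M\subset N'$ is irreducible, that is, $M'\cap N'=\CC1$.

We recall what we need from index theory (\cite{Jo,Ko,PP,BDH}). An
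irreducible inclusion of factors $Q\subset P$ has at most one normal
conditional expectation $\cE:P\to Q$, and it is faithful (\cite{Co1}). The
index $[P:Q]$ is the least $c$ for which $c\,\cE-\id$ is completely
positive. It belongs to
\begin{equation}\label{jones}
\{4\cos^2(\pi/m)\mid m\ge3\}\cup[4,\infty],
\end{equation}
and equals $1$ only if $Q=P$. It does not change when we pass to commutants
or reduce by a nonzero projection of $Q$. It is multiplicative under tensor
products and along intermediate subfactors.

\begin{theorem}\label{finite}
Let $\lambda$ be the largest eigenvalue of $\rho$. Then
\[
J:=[N':M]=[M':N]\le\lambda^{-2}.
\]
The conditional expectations $N'\to M$ and $M'\to N$ both preserve $\psi$.
\end{theorem}

\begin{proof}
Let $p$ be the projection onto an eigenvector of $\rho$ for $\lambda$. Then
$p_n=\gamma^n(p)=1\otimes|\eta_n\rangle\langle\eta_n|$ for a unit vector
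$\eta_n\in\cH_{>n}$, and $p_n\to\lambda1$ by (\ref{mixing}). Since
$N'\subset\fA_{[1,n]}\otimes B(\cH_{>n})$, slicing with the vector state of
$\eta_n$ defines a unital completely positive map
$\Phi_n:N'\to\fA_{[1,n]}$. It is an $\fA_{[1,n]}$-bimodule map, its range
commutes with $p_n$, and $p_nxp_n=\Phi_n(x)p_n$. Hence
\[
\Phi_n(x)-\lambda(p_nx+xp_n)+\lambda^2x
=(1-p_n)\Phi_n(x)+(p_n-\lambda)x(p_n-\lambda),
\]
and the right side is completely positive in $x$. Let $\Phi:N'\to M$ be a
limit point of $(\Phi_n)$ in the pointwise $\sigma$-weak topology. Then
$\Phi$ is unital, it is a bimodule map over the local elements of
$\fA_{[1,\infty)}$, and $\Phi-\lambda^2\id$ is completely positive.

We pass to the normal part of $\Phi$. Let $\tilde\Phi:(N')^{**}\to M$ be
its normal extension, and let $z$ be the central projection of $(N')^{**}$
which supports the normal functionals of $N'$. Put
$\Phi_0(x)=\tilde\Phi(zx)$. The same operation leaves the identity map
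unchanged, so $\Phi_0-\lambda^2\id$ is completely positive. The map
$\Phi_0$ is normal and keeps the bimodule property, and therefore it is an
$M$-bimodule map. In particular $\Phi_0(1)$ is central in $M$, so that
$\Phi_0(1)=c1$ with $\lambda^2\le c\le1$. Thus $\cE=c^{-1}\Phi_0$ is a normal
conditional expectation onto $M$, and $\lambda^{-2}\cE-\id$ is completely
positive. This proves the bound. The inclusion $N\subset M'$ is the
commutant of $M\subset N'$, so it has the same index.

Next, $M=M_d\otimes\gamma(M)$ and $N'=M_d\otimes\gamma(N')$. By uniqueness
of the expectation, $\cE=\id\otimes\gamma\cE\gamma^{-1}$, that is,
$\cE\gamma=\gamma\cE$. For $x\in N'$, normality and (\ref{mixing}) give
\[
\psi(\cE(x))=\psi(\cE(\gamma^n(x)))\to\psi(x).
\]
The other expectation is treated by exchanging the legs.
\end{proof}

We call $J$ the {\it index} of $\psi$. For a primitive isometry we have
$\lambda\ge1/D$, and so $J\le D^2$.

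\section{The index and the conditional mutual information}

For finite systems we use the usual notation
$S(X|Y)=S(XY)-S(Y)$ and $I(X:Z|Y)=S(X|Y)-S(X|YZ)$. We define
\[
\delta_n=\lim_{l\to\infty}I(X_l:Z_l|Y),
\]
where $Y$ is the first leg of $[1,n]$, and $X_l$ and $Z_l$ consist of both
legs of $[-l,0]$ and $[n+1,n+l]$, respectively.

Let $S(\cdot\|\cdot)$ be Araki's relative entropy. It is monotone under
restriction and converges along an increasing sequence of subalgebras with
dense union. If a conditional expectation $\cE:P\to Q$ preserves a faithful
normal state $\varphi$, then
\begin{equation}\label{chain}
S(\omega\|\varphi)=S(\omega|_Q\,\|\,\varphi|_Q)+S(\omega\|\omega\circ\cE)
\end{equation}
for every normal state $\omega$ of $P$ (see \cite[Chapter 5]{OP} for these
facts). Put $L=B(\cH_-)$. For a von Neumann algebra $X\subset B(\cH_+)$, let
\[
I(L:X)=S(\psi|_{L\otimes X}\,\|\,\psi|_L\otimes\psi|_X).
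\]
This is at most $I(L:B(\cH_+))=2S(\rho)$. The last number is the limit of
the mutual informations of $[1-l,0]$ and $[1,l]$, so it is finite by the
area law.

The first lemma is the duality of conditional entropies for von Neumann
algebras. We include the short proof.

\begin{lemma}\label{dual}
If $X'$ is the commutant of $X$ in $B(\cH_+)$, then
\[
I(L:X)+I(L:X')=2S(\rho).
\]
\end{lemma}

\begin{proof}
Reducing by the supports of $\psi$ in $L$, $X$ and $X'$ changes none of the
terms, so we may assume that the three restrictions are faithful. Let
$\rho_-$ be the density operator of $\psi|_L$, and let
$\Delta=d\psi|_X/d\psi|_{X'}$ be the spatial derivative on $\cH_+$
(\cite{Co2}). The commutant of $L\otimes X$ is $1\otimes X'$, and the
spatial derivative of $\psi|_L\otimes\psi|_X$ with respect to $\psi|_{X'}$
is $\rho_-\otimes\Delta$. Exchanging $X$ and $X'$ replaces $\Delta$ by
$\Delta^{-1}$. The spatial formula for the relative entropy
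(\cite[Chapter 5]{OP}) gives
\[
I(L:X)=-\langle\xi,\log(\rho_-\otimes\Delta)\xi\rangle,\qquad
I(L:X')=-\langle\xi,\log(\rho_-\otimes\Delta^{-1})\xi\rangle .
\]
Both are finite, so both integrals converge absolutely for the joint
spectral measure of $\rho_-$ and $\Delta$. Their sum is
$2S(\rho_-)=2S(\rho)$.
\end{proof}

\begin{lemma}\label{logindex}
Let $Q\subset P$ be an irreducible inclusion of factors of finite index on
a Hilbert space $\cH$, with expectations $\cE:P\to Q$ and $\cE':Q'\to P'$.
Let $\omega$ be the state of a unit vector $\xi\in\cH$, and assume that
$\omega\circ\cE=\omega$ on $P$. Then
\[
S(\omega|_{Q'}\,\|\,\omega\circ\cE')=\log[P:Q].
\]
\end{lemma}

\begin{proof}
Let $s$ and $s'$ be the supports of $\omega$ in $P$ and $P'$. Since $\cE$ is
faithful and preserves $\omega$, we have $s\in Q$. Both states in the
assertion are supported by $s'$. We may therefore pass to the space
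$ss'\cH$, on which $sQs\subset sPs$ acts faithfully with commutants
isomorphic to $s'Q's'\supset s'P's'$. Neither side of the assertion changes,
and $\xi$ becomes cyclic and separating for $P$.

Let $e\in Q'$ be the projection onto $\overline{Q\xi}$. By the basic
construction (\cite[Section 3]{Ko}), the span of $P'eP'$ is weakly dense in
$Q'$ and $\cE'(e)=t1$ with $t=[P:Q]^{-1}$. Moreover, for $a\in P'$ we have
$eae=F(a)e$ with an element $F(a)\in P'$ commuting with $e$. Put
$\sigma=\omega\circ\cE'$. As $e\xi=\xi$, we obtain for $a,b\in P'$
\[
\sigma(e\,aeb)=t\,\omega(F(a)b)=t\,\omega(aeb).
\]
Hence $\sigma(ex)=t\omega(x)$ for all $x\in Q'$, and taking adjoints gives
$\sigma(xe)=t\omega(x)$. So $\sigma$ is the sum of $t\omega$, which is
supported by $e$, and a positive functional supported by $1-e$. It follows
that $S(\omega\|\sigma)=-\log t$.
\end{proof}

We can now prove the index formula.

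\begin{theorem}\label{main}
Let $\psi$ be a translation-invariant pure state with an area law, and let
$J$ be its index. Then $\delta_n$ is non-increasing and
\[
\lim_{n\to\infty}\delta_n=\log J .
\]
The left half-ladder gives the same index, and in the GNS representation
$\pi$ of $\psi$ we have $[\pi(\fB)':\pi(\fA)'']=J^2$.
\end{theorem}

\begin{proof}
Letting $l\to\infty$ in the definition, we get
\[
\delta_n=I(L:\fA_{[1,n]}\otimes B(\cH_{>n}))-I(L:\fA_{[1,n]}).
\]
The commutant of $\fA_{[1,n]}\otimes B(\cH_{>n})$ is $\fB_{[1,n]}$. So Lemma
\ref{dual} yields
\begin{equation}\label{delta}
\delta_n=2S(\rho)-I(L:\fA_{[1,n]})-I(L:\fB_{[1,n]}).
\end{equation}
Thus $\delta_n$ decreases to $2S(\rho)-I(L:M)-I(L:N)$. By Lemma \ref{dual}
again, this limit is $I(L:N')-I(L:M)$.

Let $\cE:N'\to M$ be the expectation. By Theorem \ref{finite},
$\id\otimes\cE$ preserves $\psi|_L\otimes\psi|_{N'}$. The support of this
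product state lies in $L\otimes M$ and fixes $\xi$. After reducing by it,
we may apply (\ref{chain}), and we obtain
\[
I(L:N')-I(L:M)=S(\psi|_{L\otimes N'}\,\|\,\psi\circ(\id\otimes\cE)).
\]
Now take $Q=1\otimes N$ and $P=1\otimes M'$ on $\cH_-\otimes\cH_+$. The
hypothesis of Lemma \ref{logindex} holds by Theorem \ref{finite}. We have
$Q'=L\otimes N'$ and $P'=L\otimes M$, and the expectation between them is
$\id\otimes\cE$. Hence the last relative entropy is $\log J$.

The definition of $\delta_n$ is symmetric under reflection, so the left
half-ladder also has index $J$. The inclusion
$\pi(\fA)''\subset\pi(\fB)'$ is the tensor product of the inclusions of the
two halves.
\end{proof}

Since the set (\ref{jones}) has no point between $1$ and $2$, we get the
following criterion.

\begin{corollary}\label{equiv}
The following conditions are equivalent.\\
{\rm (i)} $\pi(\fA)''=\pi(\fB)'$.\\
{\rm (ii)} $\delta_n\to0$.\\
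{\rm (iii)} $\delta_n<\log2$ for some $n$.\\
They hold whenever $\rho$ has an eigenvalue greater than $1/\sqrt2$.
\end{corollary}

\section{Values of the index}

In this section, we construct $C^*$-finitely correlated states from
subfactors. Let $Q\subset P$ be an inclusion of hyperfinite ${\rm II}_1$
factors of finite index and finite depth. By Popa's theorem \cite{Po}, it is
generated by a periodic sequence of commuting squares. We use Ocneanu's path
model for this sequence (\cite[Chapter 11]{EK}), with two steps grouped into
one. It has the following form.

There are finite directed graphs $G$ and $G'$ with symmetric primitive
adjacency matrices, a vertex $*$ of $G$, and a finite set of
{\it vertical} edges from the vertices of $G$ to those of $G'$. We write
$g$, $h$ and $v$ for edges of $G$, edges of $G'$ and vertical edges. There is
a unitary change of basis
\[
|vh\rangle=\sum_{g,v'}W(v,h;g,v')\,|gv'\rangle
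\]
between the two kinds of paths of length two, which preserves both end
points. The algebra $Q_n$ is spanned by the matrix units
$|{\bf g}\rangle\langle\tilde{\bf g}|$, where ${\bf g}$ and $\tilde{\bf g}$
are paths of length $n$ in $G$ from $*$ to a common end point. The algebra
$P_n$ is spanned in the same way by
$|{\bf g}v\rangle\langle\tilde{\bf g}\tilde v|$. The embedding
$Q_n\subset P_n$ appends a vertical edge to both paths, and
$P_n\subset P_{n+1}$ appends an edge of $G'$ and applies $W$. The factors $Q$
and $P$ are the weak closures of $\bigcup Q_n$ and $\bigcup P_n$ for the
unique trace.

The two adjacency matrices are intertwined by the matrix of vertical edges,
so they have the same Perron--Frobenius eigenvalue $\beta$. Let $\mu$ and
$\nu$ be their positive eigenvectors. We normalize $\nu$ so that a minimal
projection of $P_n$ with end point $b$ has trace $\beta^{-n}\nu(b)$.

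\begin{theorem}\label{realize}
Let $Q\subset P$ be as above and irreducible. Then there are a primitive
isometry $V$ and a projection $e\in M$ such that $eMe\subset eN'e$ is
isomorphic to $Q\subset P$. In particular $J=[P:Q]$.
\end{theorem}

\begin{proof}
Let the edges of $G$, the edges of $G'$ and the vertical edges be
orthonormal bases of $\CC^d$, $\CC^k$ and $\CC^D$. We set
\[
V|v\rangle=\sum_{g,h,v'}\Big(\frac{\nu(b')}{\beta\nu(b)}\Big)^{1/2}
W(v,h;g,v')\,|g\rangle\otimes|h\rangle\otimes|v'\rangle ,
\]
where $h$ runs from the end point $b$ of $v$ to $b'$. The relation $W^*W=1$
and the eigenvalue equation for $\nu$ show that $V$ is an isometry. The
relation $WW^*=1$ and the eigenvalue equation for $\mu$ show that the
diagonal matrix with entry $\mu(a)\nu(b)$ at a vertical edge from $a$ to
$b$ is invariant under the dual of $E_1$. So $E_1$ has a faithful invariant
state $\rho$.

We form the inductive limit $\cH_+$ of (\ref{levels}) and the algebras $M$
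and $N$ on it. Fix a vertical edge $v_0$ from $*$ to a vertex $b_0$, and let
$q=|v_0\rangle\langle v_0|\in P_0$. Let $e\in M$ be the decreasing limit of
the projections of $\fA_{[1,n]}$ onto the words which are paths from $*$.
Define $f\in N$ likewise, using paths from $b_0$. A basis vector
$|{\bf g},{\bf h},v\rangle$ of level $n\ge1$ is fixed by $ef$ if ${\bf g}$
and ${\bf h}$ are such paths and $v$ joins their end points. All other basis
vectors are annihilated. Let $\cK_n$ be the span of the fixed ones, so that
$\cK=ef\cH_+$ is the closure of $\bigcup\cK_n$.

With $b$ the end point of $v$, the map
\[
|{\bf g},{\bf h},v\rangle\mapsto
(\beta^n/\nu(b))^{1/2}\,|{\bf g}v\rangle\langle v_0{\bf h}|
\]
is a unitary from $\cK_n$ onto $L^2(P_n)q$. By the definition of $V$, these
unitaries carry $1\otimes V$ to the embedding of $P_nq$ in $P_{n+1}q$. Hence
$\cK\cong L^2(P)q$; this is the open string bimodule of \cite{AH}. The
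compression of a matrix unit of $\fA_{[1,n]}$ to $\cK$ is zero unless its two
words are paths from $*$ with a common end point. In that case it is the left
multiplication by the corresponding matrix unit of $Q_n$. Similarly,
$\fB_{[1,n]}$ compresses to the right multiplications by $qP_nq$. Thus $eMe$
acts on $\cK$ as $Q$, and the commutant of $fNf$ on $\cK$ is $P$.

We show that $V$ is primitive. Suppose that $E_1(x)=\zeta x$ with
$|\zeta|=1$. The operator $y=(1\otimes x)V-\zeta Vx$ satisfies
$y^*y=E_1(x^*x)-x^*x$, which has expectation zero in $\rho$. So $y=0$. It
follows that the operators $\zeta^{-n}1\otimes x$ on the levels
(\ref{levels}) define a bounded operator on $\cH_+$ commuting with $M$ and
$N$. Its restriction to $\cK$ lies in $Q'\cap P=\CC1$. For large $n$, every
vertical edge occurs in a basis vector of $\cK_n$. Hence $x$ is a scalar.

Now $M$ and $N$ are factors, so restriction to $\cK$ is faithful on $eN'e$.
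It maps $eN'e$ onto the commutant of $fNf$, which is $P$, and $eMe$ onto $Q$.
\end{proof}

Jones' subfactors of index $4\cos^2(\pi/m)$ are hyperfinite, irreducible and
of finite depth. Combining Theorems \ref{main} and \ref{realize}, we obtain
the small values exactly.

\begin{corollary}
The values of $\lim\delta_n$ below $\log4$ are precisely
\[
\log\big(4\cos^2(\pi/m)\big),\qquad m=3,4,5,\ldots,
\]
both for states with an area law and for pure $C^*$-finitely correlated
states.
\end{corollary}

\begin{example}{\rm
Suppose that $\psi$ is invariant under an on-site unitary of the first leg,
and also under one of the second leg. The two symmetries are implemented on
$\cH_+$ by unitaries $U_1\in N'$ and $U_2\in M'$, which commute up to a
phase. The mechanism of \cite{ZH} is that this phase is nontrivial. In that
case $U_1$ normalizes $M$ but does not belong to $M$. By irreducibility,
$U_1^{-j}\cE(U_1^j)$ is a scalar, so $\cE(U_1^j)=0$ unless $U_1^j\in M$.
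Hence $M$ and $U_1$ generate an intermediate subfactor whose index over $M$
is an integer $r\ge2$, and $J/r$ belongs to the set (\ref{jones}).

This is impossible for $J=4\cos^2(\pi/5)=(3+\sqrt5)/2$. So Theorem
\ref{realize} gives a state with a nonzero spurious term and no
symmetry-protected order of this kind, even after grouping sites. The
existence of such states was suggested in \cite{KB}.}
\end{example}

\section{Generic $C^*$-finitely correlated states}

In this section, we show that the index is $1$ for a generic isometry, with
a rate of convergence. We first give two lemmas, which are also used in
section 6. For $t>0$ put
\[
f_D(t)=t\,\big(2\log D+1+\log(1+1/t)\big),
\]
and let $f_D(0)=0$. This function is increasing. By \cite{Wi}, if $K$ has
dimension $D$ and two states have trace norm distance at most $2t$, then
their conditional entropies $S(K|Y)$ differ by at most $f_D(t)$. By Fawzi and
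Renner \cite{FR}, for any state $\alpha$ on a finite system $XYO$ there is a
channel $R$ from $Y$ to $XY$ such that
\begin{equation}\label{recovery}
\|\alpha-R(\alpha_{YO})\|_1\le2\,I(X:O|Y)_\alpha^{1/2}.
\end{equation}

\begin{lemma}\label{observe}
Let $\alpha$ and $\alpha'$ be states on finite systems $XYO$ and $XYK$, where
$K$ has dimension $D$. Assume that $\alpha'=(\id\otimes\Lambda)(\alpha)$ for a
linear map $\Lambda$, not necessarily positive, of diamond norm at most
$\kappa$. Then
\[
I(X:K|Y)_{\alpha'}\le f_D\big(\kappa\,I(X:O|Y)_\alpha^{1/2}\big).
\]
\end{lemma}

\begin{proof}
The maps $R$ and $\Lambda$ act on different systems. So (\ref{recovery})
shows that the state $\alpha''=R(\alpha'_{YK})$ is within
$2\kappa I(X:O|Y)_\alpha^{1/2}$ of $\alpha'$. By data processing,
$S(K|Y)_{\alpha'}\le S(K|XY)_{\alpha''}$. Hence
$I(X:K|Y)_{\alpha'}\le S(K|XY)_{\alpha''}-S(K|XY)_{\alpha'}$, and the
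continuity bound applies.
\end{proof}

\begin{lemma}\label{sequence}
Let $\kappa\ge1$ and $m\ge2$. Assume that
$2\log D\ge a_0\ge a_1\ge\cdots\ge a_m$ and
\[
a_j\le f_D\big(\kappa(a_j-a_{j+1})^{1/2}\big)\qquad(0\le j<m).
\]
Then $a_m\le C(\log m)^2/m$, where $C$ depends only on $D$ and $\kappa$.
\end{lemma}

\begin{proof}
We may assume $a_m>0$. Put $c=2\log D+3$ and $C_0=4c^2\kappa^2$. It is
enough to prove $a_{2^i}\le C_0i^22^{-i}$ for $2\le2^i\le m$. This is clear
for $i=1$. Suppose that it holds for $i$ and that $2^{i+1}\le m$. Some $j$
with $2^i\le j<2^{i+1}$ satisfies $a_j-a_{j+1}\le2^{-i}a_{2^i}$. With
$t=\kappa C_0^{1/2}i2^{-i}\ge2^{-i}$, we get
\[
a_{2^{i+1}}\le a_j\le f_D(t)\le c\,i\,t=C_0i^22^{-i-1}.\qedhere
\]
\end{proof}

As in \cite{Oh}, let $\fC_0$ be the smallest linear subspace of $M_D$ which
contains $1$ and is invariant under all the maps $E(A\otimes\,\cdot\,)$,
$A\in M_d$. If $E^{(r)}$ denotes the $r$-fold iterate of $E$, then
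$\fC_0=E^{(r)}(\fA_{[1,r]}\otimes1)$ for all large $r$.

\begin{theorem}\label{generic}
{\rm (i)} If $V$ is primitive and $\fC_0=M_D$, then
$\delta_n=O((\log n)^2/n)$ and $J=1$.\\
{\rm (ii)} For all $d,k\ge2$ and $D\ge1$, the hypotheses of {\rm (i)} hold
outside a proper real algebraic subset of the manifold of isometries. In
particular, they hold on an open dense set of full measure.\\
{\rm (iii)} On the primitive isometries, $J$ is upper semicontinuous and the
set where $J=1$ is open.
\end{theorem}

\begin{proof}
(i) The vector $\xi$ lies in the tensor product of a $D$-dimensional subspace
$X$ of $\cH_-$ with the level (\ref{levels}). Hence $\delta_n=I(X:K|Y)$,
where $Y$ is the first leg of $[1,n]$ and $K$ is the last factor $\CC^D$.
Choose $r$ with $E^{(r)}(\fA_{[1,r]}\otimes1)=M_D$, and let $O$ be the first
leg of $[n+1,n+r]$. The state of $XYO$ is obtained from that of $XYK$ by the
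channel dual to $A\mapsto E^{(r)}(A\otimes1)$. This channel is injective, so
it has a linear left inverse $\Lambda$, independent of $n$. By (\ref{delta}),
\[
I(X:O|Y)=I(L:\fA_{[1,n+r]})-I(L:\fA_{[1,n]})\le\delta_n-\delta_{n+r}.
\]
Lemma \ref{observe} shows that $a_j=\delta_{jr}$ satisfies the hypotheses of
Lemma \ref{sequence}. This gives the rate, and $J=1$ by Theorem \ref{main}.

(ii) Write $Vx=\sum e_i\otimes e_j\otimes v_{ij}x$. If the products of $2D$
of the matrices $v_{ij}$ span $M_D$, then $E_1^{2D}$ is strictly positive,
and $V$ is primitive by the Perron--Frobenius theorem. This spanning
condition and the condition $E^{(2D)}(\fA_{[1,2D]}\otimes1)=M_D$ each say
that a real polynomial in $V$ does not vanish. As the manifold of isometries
is connected and real analytic, it suffices to satisfy both at one point.

Let $s$ be the cyclic shift of the basis of $\CC^D$, and put
\[
v_{11}=s\,{\rm diag}(2^{-1/2},1,\ldots,1),\qquad v_{21}=2^{-1/2}e_{11},
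\]
with all other $v_{ij}$ equal to zero. This defines an isometry. The products
$v_{11}^av_{21}^{2D-a-b}v_{11}^b$ with $0\le a,b<D$ are nonzero multiples of
all the matrix units. The space $E^{(2D)}(\fA_{[1,2D]}\otimes1)$ contains
$x^*y$ for any two such products $x,y$, so it is $M_D$.

(iii) The invariant state $\rho$ is unique, so it depends continuously on
$V$, and so does each $\delta_n$. Now use $\log J=\inf\delta_n$ and
Corollary \ref{equiv}.
\end{proof}

In \cite{Oh}, a triplet is minimal if $\fC_0$ generates the bond algebra as
an algebra. The next example shows that this weaker condition does not
suffice in (i).

\begin{example}{\rm
In terms of Pauli matrices, let $\Gamma_j=\sigma_2\otimes\sigma_j$ for
$j=1,2,3$ and $\Gamma_4=\sigma_1\otimes1$. These anticommuting self-adjoint
unitaries generate $M_4$. They commute with the antiunitary $\Theta$ given by
complex conjugation followed by $1\otimes i\sigma_2$, and $\Theta^2=-1$. Let
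$v_1,\ldots,v_8$ be the matrices $(2\pm\Gamma_j)/\sqrt{40}$, and put
$Vx=\sum_ie_i\otimes e_i\otimes v_ix$. Then
\[
E_1(x)=\frac45\,x+\frac1{20}\sum_j\Gamma_jx\Gamma_j ,
\]
so $V$ is primitive and $\rho$ is the trace. The space $\fC_0$ contains all
$\Gamma_j$.

The first leg carries a classical word $(i_1,\ldots,i_n)$. Given this word,
the state of $XK$ is pure, and its Schmidt spectrum is proportional to the
spectrum of $y^*y$ with $y=v_{i_n}\cdots v_{i_1}$. Since $y^*y$ commutes with
$\Theta$, its eigenvalues have even multiplicity. Therefore
$\delta_n\ge2\log2$ for all $n$, and $J\ge4$.

The correctable algebra of the channel dual to $E$ is the commutant of the
matrices $v_i^*v_i$, which is $\CC1$. The data processing conjecture of
\cite{CKB} implies exponential decay of $\delta_n$ for every channel with
trivial correctable algebra. Hence that conjecture is false.}
\end{example}

\section{Generic circuits on the plane}

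In this section, the sites are the unit squares of the plane with integer
vertices, and each carries a copy of $M_d$. Two sets of sites {\it touch} if
their closed unions meet. A {\it segment} is a vertical rectangle of width
one. We write $\fA_A$ for the algebra of a finite set $A$, and we regard
density matrices as its elements.

\begin{definition}{\rm
A translation-invariant state $\sigma$ is a {\it reference state} with
constant $\Gamma$ if the following hold for finite sets $A,B,C$.\\
(R1) $I(A:C|B)_\sigma=0$ whenever $C$ is a rectangle, $B$ is a segment lying
along the left side of $C$, and $A$ does not touch $C$.\\
(R2) $I(A:C|B)_\sigma\le\Gamma$ whenever $B$ is the union of two segments in
the same column, $A$ lies to the left of this column and $C$ to the right.}
\end{definition}

A product state is a reference state with $\Gamma=0$. After grouping sites,
a string-net state is one with $\Gamma=2\log{\mathcal D}$. Indeed, its
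entropy is a sum of local boundary terms minus $\log{\mathcal D}$ for each
boundary component (\cite{LW}). Taking large rectangles for $A$ and $C$ gives
(R2). For (R1), let $B'$ be the rest of the ring of sites around $C$. Then
$S(C|B)+S(C|B')=0$, and weak monotonicity gives
$S(C|AB)\ge-S(C|B')=S(C|B)$; see \cite{SKK}.

Fix integers $1\le q<p$ and $\ell\ge2p+4$. We use the translates under
$\ell\ZZ^2$ of the {\it corner square} $[-p,p]^2$, the {\it strips}
$[q,\ell-q]\times[-q,q]$ and $[-q,q]\times[q,\ell-q]$, and the {\it block}
$[0,\ell]^2$.

\begin{definition}{\rm
A {\it three-layer circuit} first applies a unitary $w$ on every corner
square. It then applies a unitary $u$ on every horizontal strip and a unitary
on every vertical strip, and finally a unitary on every block.}
\end{definition}

Every periodic circuit of finite depth has this form. Let $q$ bound the
diameter of a gate together with its causal past, let $p=2q$, and let $\ell$
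be a large multiple of the period. The gates meeting two blocks, together
with their pasts, lie within distance $q$ of the grid lines. All other gates
can be performed last, inside the blocks. Among the former gates, those not
contained in a strip lie, together with their pasts, in the corner squares,
and they can be performed first.

Let $T$ be the union of two disjoint closed intervals of positive length with
end points in $\ell\ZZ$. We consider
\begin{equation}\label{annulus}
Y=[0,n\ell]\times T,\qquad X\subset\{x\le0\},\qquad Z\subset\{x\ge n\ell\},
\end{equation}
where $X$ and $Z$ are finite. When $X$ and $Z$ are rectangles joining the two
bars of $Y$, this is the Levin--Wen partition of an annulus.

\begin{theorem}\label{plane}
Let $\sigma$ be a reference state with constant $\Gamma$, and fix $w$. For
every $u$ outside a proper real algebraic subset of the unitary group of the
strip, there is a constant $C$ with the following property. If $\psi$ is
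obtained from $\sigma$ by a three-layer circuit with the gates $w$ and $u$,
then
\[
I(X:Z|Y)_\psi\le\Gamma+C\,\frac{(\log n)^2}{n}
\]
for all $n\ge4$ and all $T,X,Z$ as in {\rm (\ref{annulus})}.
\end{theorem}

\begin{proof}
We may enlarge $X$ and $Z$ to unions of blocks and then remove the block
gates. The boundary of $T$ defines four horizontal lines. A strip contained
in $\{0\le x\le n\ell\}$ and not centred on one of these lines lies in $Y$ or
outside $XYZ$, so its gate can be removed. After that, the same is true of
the corner squares. We call the resulting state $\psi$ again. The only gates
meeting $\{p<x<n\ell-p\}$ are now the copies of $w$ and $u$ on the four
lines.

For $1\le j\le n-1$, put $c_j=j\ell+p$. Let $F_j$ be the union of the four
strips on these lines between $x=j\ell$ and $x=(j+1)\ell$. We define
\[
Y_j=(Y\cap\{x\le c_j+1\})\setminus F_j,\qquad O_j=Y\cap F_j,
\]
and $\Delta_j=I(X:Z\cup(Y\setminus Y_j)\,|\,Y_j)_\psi$. Since
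$Y_{j+1}\supset Y_j\cup O_j$, the chain rule gives
\begin{equation}\label{steps}
I(X:Z|Y)_\psi\le\Delta_{n-1},\qquad
I(X:O_j|Y_j)_\psi\le\Delta_j-\Delta_{j+1}\quad(j\le n-2).
\end{equation}

Fix $j\le n-2$. Let $\psi_j$ be the state obtained from $\sigma$ by applying
only the gates contained in $\{x\le c_j\}$. The other gates can be performed
afterwards, and they do not act on $X\cup Y_j$. Put
\[
K'=F_j\cap\{x\le c_j+1\},\qquad K=F_j\cap\{x\le c_j+2\}.
\]
By data processing, $\Delta_j\le I(X:K'\cup Z'|Y_j)_{\psi_j}$ for a finite
set $Z'\subset\{x\ge c_j+1\}$. Let $B$ be the part of $Y_j\cup K'$ in the
column $c_j\le x\le c_j+1$. It is a union of two segments. With
$A=(X\cup Y_j\cup K')\setminus B$, we have
\[
I(X:Z'|Y_j\cup K')_{\psi_j}\le I(A:Z'|B)_{\psi_j}\le\Gamma .
\]
The last inequality follows from (R2) and data processing, because the gates
of $\psi_j$ act to the left of the column. Consequently
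\begin{equation}\label{memory}
\Delta_j\le\Gamma+I(X:K|Y_j)_{\psi_j}.
\end{equation}

We next show that, for generic $u$, the state $\psi_j$ on $X\cup Y_j\cup K$
is obtained from the state $\psi$ on $X\cup Y_j\cup O_j$ by a linear map from
$\fA_{O_j}$ to $\fA_K$. Let $F$ be one of the four strips of $F_j$, and let
$G$ be the corner square at its right end. Put $K_F=K\cap F$ and
$O_F=Y\cap F$. Let $B_F$ be the last column of $K_F$, and let $C_F$ be the
rectangle $F\setminus(K_F\cup G)$. Consider the linear space
\[
{\mathcal S}=\big\{\Tr_A\big((a\otimes1)\,
\sigma_{A\cup B_F\cup C_F\cup G}\big)\big\},
\]
where $A$ runs over the finite sets not touching $C_F\cup G$, and
$a\in\fA_A$. We apply (R1) to the rectangle $C_F$ with the segment $B_F$, and
then to $G$ with the last column of $C_F$. By (\ref{recovery}), for each $A$
there is a channel from $B_F$ to $B_F\cup C_F\cup G$ which maps
$\sigma_{A\cup B_F}$ to $\sigma_{A\cup B_F\cup C_F\cup G}$. So the partial
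trace over $C_F\cup G$ is injective on ${\mathcal S}$. It is then also
injective on
\[
{\mathcal V}_F=\fA_{K_F\setminus B_F}\otimes{\mathcal S}\subset\fA_{F\cup G}.
\]
The set $C_F\cup G$ touches neither the half-plane $\{x\le c_j+1\}$ nor the
other three sets $F\cup G$. This half-plane contains $X$, $Y_j$,
$K_F\setminus B_F$ and all the gates of $\psi_j$. Hence the density matrix of
$\psi_j$ on the union of $X$, $Y_j$ and the four sets $F\cup G$ lies in
$\fA_{X\cup Y_j}\otimes\bigotimes_F{\mathcal V}_F$.

The state $\psi$ on $X\cup Y_j\cup O_j$ is the image of this density matrix
under the product of the four maps
\[
\Phi_u:{\mathcal V}_F\to\fA_{O_F},\qquad
\Phi_u(y)=\Tr_{(F\cup G)\setminus O_F}(uw\,y\,w^*u^*),
\]
where $w$ acts on $G$ and $u$ on $F$. Since $\ell\ge2p+4$, the set $O_F$ has
at least as many sites as $K_F$. Let $u_0$ be a permutation of the sites of
$F$ which moves $K_F$ into $O_F$. Then $\Phi_{u_0}(y)$ determines the partial
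trace of $y$ over $C_F\cup G$, so $\Phi_{u_0}$ is injective. Injectivity is
the non-vanishing of a real polynomial in $u$. Up to translation there are
only two maps $\Phi_u$, according as $O_F$ is the upper or the lower half of
$F$. As the unitary group is connected and real analytic, both are injective
outside a proper real algebraic subset.

For such $u$, we compose a linear left inverse of $\Phi_u$ with the partial
trace over $C_F\cup G$, and let $\Lambda$ be the tensor product of these maps
over the four strips. This is the required linear map. Neither a bound
$\kappa\ge1$ for its diamond norm nor the dimension $D$ of $K$ depends on
$j,n,T,X,Z$. By (\ref{steps}), (\ref{memory}) and Lemma \ref{observe},
\[
\Delta_j-\Gamma\le f_D\big(\kappa(\Delta_j-\Delta_{j+1})^{1/2}\big)
\qquad(1\le j\le n-2).
\]
Also $\Delta_1-\Gamma\le2\log D$ by (\ref{memory}). The assertion follows
from Lemma \ref{sequence} with $a_j=\Delta_{j+1}-\Gamma$ and $m=n-2$.
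\end{proof}

It is proved in \cite{KLLRS} that, for a circuit of finite depth applied to a
string-net state, the Levin--Wen conditional mutual information of every
sufficiently large and thick annulus is at least $2\log{\mathcal D}$.
Together with Theorem \ref{plane}, this gives the following.

\begin{corollary}
Let $\psi$ be obtained from a string-net state by a three-layer circuit. For
every $w$ and every $u$ in an open dense set of full Haar measure, the
sufficiently large and thick Levin--Wen annuli of the form
{\rm (\ref{annulus})} satisfy
\[
0\le I(X:Z|Y)_\psi-2\log{\mathcal D}\le C\,\frac{(\log n)^2}{n}.
\]
\end{corollary}

Here genericity refers to the family of three-layer circuits, and the bars of
the annulus are unions of blocks. In this sense, the spurious term of any
periodic circuit of finite depth is removed by an arbitrarily small periodic
change of its gates.

\end{document}
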